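\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\operatorname{Sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Conservative KMS weights]{A short calculation of the factor type of a conservative KMS weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

An extremal KMS state generates a factor, and for the $C^*$-algebras
of finite graphs the type of this factor is well understood. Enomoto,
Fujii and Watatani treated the gauge action on a Cuntz--Krieger
algebra in \cite{EFW}. Quasi-free actions were handled by Izumi for
the Cuntz algebras, \cite{I}, and by Okayasu for the Cuntz--Krieger
algebras, \cite{O}. For infinite graphs it is natural to work with
weights instead of states, and this theory was developed by Thomsen in
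\cite{Th1} and \cite{Th2}.

Our subject is Theorem 3.2 in \cite{Th3}, the main result of that
paper. It concerns a $\beta$-KMS weight for a generalised gauge action
$\alpha^F$ on the $C^*$-algebra of a strongly connected graph, under
the assumption that the associated measure on the path space is
conservative. The conclusion is that the weight generates a
hyperfinite factor whose Connes invariant is the closed group
generated by the values of $\beta F$ on the loops in the graph. In
\cite{Th4} Thomsen streamlined the proof and extended the result to
simple graph $C^*$-algebras. The argument in \cite{Th4} is the
simplest one we know of in the literature, and it follows the same
plan as \cite{Th3}. Factoriality is deduced from a uniqueness theorem
for KMS weights, and one inclusion for the invariant is obtained by
Fourier analysis. For the other inclusion one takes a central
projection $q$ in the centralizer of a corner, approximates it in five
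successive steps by a finite sum of cylinder projections, and shows by
an estimate that a partial isometry built from these cylinders
survives compression by $q$.

We show that none of this is needed, because the only such projections
are $0$ and $1$. The reason is that two loops $\mu,\ell$ at the same
vertex can be traversed in either order, and
$F(\mu\ell) = F(\ell\mu)$. A central element of the centralizer
therefore has the same correlation with the event that a path begins
with $\mu$ as with the event that it runs through $\mu$ after a given
number of returns to the vertex. Infinitely many of these events are
independent, and so the correlation is zero. Factoriality and both
inclusions are immediate consequences. The proof uses no groupoids, no
approximation of projections, and no results on uniqueness, ergodicity
or Perron--Frobenius theory.

The ideas we combine have a history. To read off the invariant from a
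state whose centralizer is a factor is a method due to Connes,
\cite{C1}. It was applied to finite higher-rank graphs by Laca, Larsen,
Neshveyev, Sims and Webster in \cite{LLNSW}, where factoriality of the
centralizer comes from Feldman--Moore theory and a Frobenius analysis
of the graph. The passage to a corner and to loops at its vertex is
already present in \cite{Th3}. Cutting a recurrent path into
independent excursions and permuting them is a classical device for
Markov chains, see \cite{BF} and \cite{DF}, and the last part of the
proof of Lemma \ref{factor} below is in essence a Hilbert space proof
of the zero-one law of Hewitt and Savage, \cite{HS}. What we add is
the observation that this argument can be run directly in the von
Neumann algebra, where it gives the whole theorem.

Section \ref{prep} fixes the notation and states the general facts we
quote. Section \ref{cons} contains the proof, followed by the
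extension to simple graph $C^*$-algebras. The results in \cite{Th3} on
exits and on ground states are independent of this theorem and are not
discussed.

\section{Preparations}\label{prep}

Let $G$ be a countable directed graph with vertex set $V$, edge set
$E$, and source and range maps $s,r$. Paths are read from left to
right, $|\mu|$ is the length of a finite path $\mu$, and the vertices
are the paths of length $0$. The algebra $C^*(G)$ is generated by
mutually orthogonal projections $P_w$, $w \in V$, and partial
isometries $S_e$, $e \in E$, which are universal for the following
relations: $S_e^*S_e = P_{r(e)}$; the projections $S_eS_e^*$ are
mutually orthogonal and $S_eS_e^* \leq P_{s(e)}$; and
$P_w = \sum_{s(e) = w} S_eS_e^*$ when $s^{-1}(w)$ is finite and not
empty. For $\mu = e_1\cdots e_n$ we write
$S_\mu = S_{e_1}\cdots S_{e_n}$ and $P_\mu = S_\mu S_\mu^*$, and we put
$S_w = P_w$ for $w \in V$. Then
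\begin{equation}\label{rel}
S_\nu^*S_\mu = \begin{cases} S_\kappa & \text{if } \mu = \nu\kappa, \\
S_\kappa^* & \text{if } \nu = \mu\kappa, \\
0 & \text{otherwise,} \end{cases}
\end{equation}
and the elements $S_\mu S_\nu^*$ with $r(\mu) = r(\nu)$ span a dense
$*$-subalgebra. A function $F : E \to \mathbb R$, extended additively
to finite paths, defines the generalised gauge action $\alpha^F$ by
$$
\alpha^F_t(S_\mu S_\nu^*) = e^{it(F(\mu) - F(\nu))} S_\mu S_\nu^* .
$$

Let $\psi$ be a $\beta$-KMS weight for $\alpha^F$. Thus $\psi$ is
non-zero, densely defined, lower semi-continuous and
$\alpha^F$-invariant, and satisfies the KMS condition of \cite{Co},
with the sign convention of \cite{Th3}. Let $P(G)$ be the set of
infinite paths, and let $\Omega_G$ be the union of $P(G)$ and the set
of finite paths that end at a sink or an infinite emitter. The weights
we consider come with an \emph{associated measure} $m$ on $\Omega_G$,
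cf. Theorem 2.2 in \cite{Th1}. All we need to know about it is that
$$
m(Z(\mu)) = \psi(P_\mu) < \infty ,
$$
where $Z(\mu)$ is the set of paths in $\Omega_G$ that begin with
$\mu$. Let $\sigma$ be the shift on $P(G)$. A measure on $P(G)$ is
\emph{conservative} when it annihilates every Borel set $W$ for which
the sets $\sigma^{-k}(W)$, $k \geq 0$, are mutually disjoint.

Let $\pi_\psi$ be the GNS representation of $\psi$ and put
$M = \pi_\psi(C^*(G))''$. We omit $\pi_\psi$ from the notation when
no confusion can arise. Three general facts will be used, as they are
in \cite{Th3} and \cite{Th4}.

\begin{enumerate}
\item[A)] There is a faithful normal semi-finite weight $\tilde\psi$
on $M$ with $\tilde\psi\circ\pi_\psi = \psi$, and its modular group
$\theta$ satisfies
$\theta_t \circ \pi_\psi = \pi_\psi \circ \alpha^F_{-\beta t}$. See
Section 2.2 in \cite{KV}.
\item[B)] $C^*(G)$ is nuclear, \cite{KP}, \cite{DT}. Hence $M$ is
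injective, \cite{CE}, and therefore hyperfinite, \cite{C2}.
\item[C)] Suppose that $M$ is a factor, that $p \in M$ is a non-zero
projection, and that $\omega$ is a faithful normal state on $pMp$
whose centralizer is a factor. Then the Connes invariant of $M$ is
$\Gamma(M) = \Sp(\log\Delta_\omega)$, where $\Delta_\omega$ is the
modular operator of $\omega$. See Proposition 2.2.2, Th\'eor\`eme 3.2.1
and Corollaire 3.2.8 in \cite{C1}.
\end{enumerate}

Fix a vertex $v$ for which $P_v$ is full in $C^*(G)$. When $G$ is
strongly connected any vertex will do, because
$P_w = S_\mu^*P_vS_\mu$ for every path $\mu$ from $v$ to $w$. Since
$\pi_\psi \neq 0$, fullness implies that $P_v \neq 0$ in $M$, and so
$0 < \psi(P_v) < \infty$. Put
$$
M_v = P_vMP_v, \qquad \omega = \psi(P_v)^{-1}\tilde\psi|_{M_v} .
$$
As $\theta$ fixes $P_v$, the modular group of the faithful normal
state $\omega$ is the restriction of $\theta$. The centralizer $N_v$
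of $\omega$ is therefore the algebra of $\theta$-fixed elements in
$M_v$, and $\omega$ is a trace on $N_v$.

\section{The conservative case}\label{cons}

Let $L$ be the set of loops at $v$, that is, the finite paths $\ell$
with $s(\ell) = r(\ell) = v$, including $v$ itself. Define
$$
R_{G,F} = \overline{\left\{ \beta F(\mu) - \beta F(\nu) : \ \mu,\nu \in L \right\}} ,
$$
a closed subgroup of $\mathbb R$. Let $L_n \subseteq L$ consist of the
loops in which exactly $n$ edges have range $v$. Thus $L_0 = \{v\}$,
the elements of $L_1$ are the first-return loops, and concatenation is
a bijection $L_j \times L_k \to L_{j+k}$. No element of $L_n$ is a
proper initial piece of another, so the projections $P_\ell$,
$\ell \in L_n$, are mutually orthogonal. For $\ell \in L$ the element
$S_\ell$ is an isometry in $M_v$, and the KMS condition gives
\begin{equation}\label{kms}
\omega(P_\ell) = e^{-\beta F(\ell)}\omega(S_\ell^*S_\ell) = e^{-\beta F(\ell)} .
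\end{equation}

Conservativeness will enter only through the condition that almost
every path from $v$ comes back to $v$:
\begin{equation}\label{return}
m(Z(v)) = \sum_{\ell \in L_1} m(Z(\ell)) .
\end{equation}

\begin{lemma}\label{loops} Assume \eqref{return}. Then
\begin{equation}\label{sum}
P_\mu = \sum_{\ell \in L_n} P_{\mu\ell}, \qquad \mu \in L, \ n \geq 0,
\end{equation}
in the strong operator topology, and the elements $S_\mu S_\nu^*$ with
$\mu,\nu \in L$ span a $\sigma$-weakly dense subspace of $M_v$.
\end{lemma}

\begin{proof} By \eqref{return} the faithful normal state $\omega$
vanishes on the projection $P_v - \sum_{\ell \in L_1}P_\ell$, which is
therefore zero. Conjugation by $S_\mu$ gives \eqref{sum} for $n=1$,
and the general case follows by induction.

The elements $S_\mu S_\nu^*$ with $s(\mu) = s(\nu) = v$ and
$r(\mu) = r(\nu)$ span a $\sigma$-weakly dense subspace of $M_v$. For
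such an element take $n = |\nu|$ and write
$$
S_\mu S_\nu^* = \sum_{\ell \in L_n} S_\mu S_\nu^* S_\ell S_\ell^* .
$$
Here $|\ell| \geq |\nu|$, so by \eqref{rel} a term is zero unless
$\ell = \nu\kappa$. In that case it equals $S_{\mu\kappa}S_\ell^*$,
and $\mu\kappa \in L$.
\end{proof}

\begin{lemma}\label{factor} Assume \eqref{return}, and that
\begin{equation}\label{nonzero}
\beta F(\ell) \neq 0 \quad \text{for all } \ell \in L \setminus \{v\} .
\end{equation}
Then $N_v$ is a factor.
\end{lemma}

\begin{proof} Let $z$ be a central element of $N_v$ with
$\omega(z) = 0$. We must show that $z = 0$. The normal functional
$\varphi(x) = \omega(zx)$ on $M_v$ is $\theta$-invariant, and
$\varphi(xy) = \varphi(yx)$ for $x,y \in N_v$. We claim that
$\varphi(S_\mu S_\nu^*) = 0$ for all $\mu,\nu \in L$. By Lemma
\ref{loops} this implies that $\omega(zz^*) = \varphi(z^*) = 0$, and
hence that $z=0$.

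If $\beta F(\mu) \neq \beta F(\nu)$, the claim follows from the
invariance of $\varphi$, because
\begin{equation}\label{eigen}
\theta_t(S_\mu S_\nu^*) = e^{it(\beta F(\nu) - \beta F(\mu))}S_\mu S_\nu^* .
\end{equation}
If $\beta F(\mu) = \beta F(\nu)$ and $\mu \neq \nu$, then
$S_\mu S_\nu^* \in N_v$, and by \eqref{nonzero} neither loop is an
initial piece of the other. Thus $S_\nu^*P_\mu = 0$ and
$$
\varphi(S_\mu S_\nu^*) = \varphi(P_\mu S_\mu S_\nu^*) = \varphi(S_\mu S_\nu^*P_\mu) = 0 .
$$

It remains to show that $\varphi(P_\mu) = 0$ when $\mu \in L_n$. For
each $\ell \in L$ the partial isometry $S_{\ell\mu}S_{\mu\ell}^*$ lies
in $N_v$ by \eqref{eigen}, and hence
$\varphi(P_{\ell\mu}) = \varphi(P_{\mu\ell})$. By \eqref{sum} the
projections
$$
f_k = \sum_{\ell \in L_{kn}} P_{\ell\mu}, \qquad k = 1,2,3,\dots,
$$
therefore satisfy
$$
\varphi(f_k) = \sum_{\ell \in L_{kn}} \varphi(P_{\mu\ell}) = \varphi(P_\mu) .
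$$
Put $p = e^{-\beta F(\mu)}$. When $j < k$,
$$
f_jf_k = \sum_{\ell \in L_{jn}} \ \sum_{\ell' \in L_{(k-j-1)n}} P_{\ell\mu\ell'\mu} .
$$
Since $\sum_{\ell \in L_i} e^{-\beta F(\ell)} = 1$ for all $i$ by
\eqref{kms} and \eqref{sum}, it follows from \eqref{kms} that
$\omega(f_k) = p$ and $\omega(f_jf_k) = p^2$. The elements
$g_k = f_k - pP_v$ are thus mutually orthogonal, and of norm at most
$1$, for the inner product $\langle x,y\rangle = \omega(y^*x)$.
Bessel's inequality shows that
$\varphi(g_k) = \langle g_k, z^*\rangle \to 0$. But
$\varphi(P_v) = 0$, so $\varphi(g_k) = \varphi(P_\mu)$ for all $k$.
Hence $\varphi(P_\mu) = 0$.
\end{proof}

We can now prove Theorem 3.2 of \cite{Th3}.

\begin{thm}\label{main} Let $G$ be strongly connected, and suppose
that $F(\ell) \neq 0$ for every loop $\ell$ of positive length in $G$.
Let $\beta \neq 0$, and let $\psi$ be a $\beta$-KMS weight for
$\alpha^F$ whose associated measure is concentrated on $P(G)$ and
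conservative. Then $M = \pi_\psi(C^*(G))''$ is a hyperfinite factor,
and
$$
\Gamma(M) = R_{G,F} .
$$
\end{thm}

\begin{proof} Let $W$ be the set of infinite paths that start at $v$
and never return. Then $\sigma^{-k}(W)$ consists of the paths whose
last visit to $v$ occurs after exactly $k$ edges. These sets are
mutually disjoint, so $m(W) = 0$ and \eqref{return} holds. Condition
\eqref{nonzero} holds by assumption, and both lemmas apply.

Let $c$ be a central projection in $M$. The modular group fixes $c$,
so $cP_v$ is central in $N_v$. By Lemma \ref{factor} either $c$ or
$1-c$ annihilates $P_v$, and is therefore zero since $P_v$ is full.
Thus $M$ is a factor. It is hyperfinite by B).

By Lemma \ref{factor} and C) we have
$\Gamma(M) = \Sp(\log\Delta_\omega)$. Let $\xi$ be the cyclic and
separating vector in the GNS space of $\omega$. The vectors
$S_\mu S_\nu^*\xi$, $\mu,\nu \in L$, are non-zero, and they span a
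dense subspace by Lemma \ref{loops}. By \eqref{eigen} they are
eigenvectors for $\log\Delta_\omega$, with eigenvalues
$\beta F(\nu) - \beta F(\mu)$. The spectrum is the closure of this set
of eigenvalues, which is $R_{G,F}$.
\end{proof}

Since $L_1 \neq \emptyset$ by \eqref{return}, the group $R_{G,F}$ is
not $\{0\}$. Hence $M$ is of type $III_1$ when $R_{G,F} = \mathbb R$,
and of type $III_{e^{-a}}$ when $R_{G,F} = a\mathbb Z$ with $a > 0$.
For the gauge action, where $F = 1$, we get $a = \beta d_G$, where
$d_G$ is the greatest common divisor of the lengths of the loops at
$v$.

The proof used its hypotheses only to secure that $P_v$ is full and
that \eqref{return} and \eqref{nonzero} hold. It therefore also gives
the later version of the theorem, Theorem 3.3 in \cite{Th4}. There
$C^*(G)$ is simple, and a KMS weight is called conservative when almost
every path is infinite and traverses each edge emitted from a
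non-wandering vertex infinitely often. This implies \eqref{return} for
every vertex $v$ on a loop of positive length.

\begin{cor}\label{simple} Suppose that $C^*(G)$ is simple, and let
$\psi$ be a $\beta$-KMS weight for $\alpha^F$ such that \eqref{return}
holds at a vertex $v$. Then $\pi_\psi(C^*(G))''$ is a hyperfinite
factor whose Connes invariant is the group $R_{G,F}$ defined by the
loops at $v$.
\end{cor}

\begin{proof} By simplicity $P_v$ is full and $\pi_\psi$ is injective,
so only \eqref{nonzero} has to be checked. If $L_1$ consisted of a
single loop $\ell$, then \eqref{sum} would give $P_\ell = P_v$ in
$C^*(G)$. The loop $\ell$ would then have no exit, and this
contradicts simplicity by Theorem 12 in \cite{Sz}. The sum
$\sum_{\ell \in L_1} e^{-\beta F(\ell)} = 1$ has therefore at least
two terms. It follows that $\beta F > 0$ on $L_1$, and hence on
$L \setminus \{v\}$.
\end{proof}

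\end{document}
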